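\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sca}{\mathfrak{a}_0}
\newcommand{\out}{\mathrm{out}}
\allowdisplaybreaks

\begin{document}

\title[A short proof of the Huang-Yang formula in the GP regime]{A short proof of the second order Huang-Yang formula in the Gross-Pitaevskii regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Huang-Yang formula gives the ground state energy of a dilute Fermi gas to second order in the scattering length. Chen, Wu and Zhang proved it for $N$ Fermions with $\mathbf q$ spin states on the unit torus in the Gross-Pitaevskii regime, with an error $O(N^{1/3-1/360})$. We give a short, self-contained proof, for integrable potentials and with an error $O(N^{1/4+\varepsilon})$. Both the upper and the lower bound come from one sum-of-squares identity. No unitary renormalization, a-priori estimate or localization is used, and no cubic term has to be renormalized.
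\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

In 1957, Huang and Yang \cite{HY} predicted that a gas of spin $1/2$ Fermions with low density $\rho$, equal spin populations and scattering length $a_0$ has the energy density
\begin{equation}\label{HY}
e(\rho)=\frac35(3\pi^2)^{\frac23}\rho^{\frac53}+2\pi a_0\rho^2+\frac4{35}(11-2\ln2)(9\pi)^{\frac23}a_0^2\rho^{\frac73}+o(\rho^{\frac73}).
\end{equation}
The first two terms were established by Lieb, Seiringer and Solovej \cite{LSS}. Bogoliubov theory later gave better error terms \cite{FGHP,G1,G2}.

The third term was reached recently. Giacomelli, Hainzl, Nam and Seiringer proved the upper bound in \eqref{HY} with two quasi-bosonic unitary transformations \cite{GHNS1}. Chen, Wu and Zhang \cite{CWZ} obtained both bounds in the Gross-Pitaevskii regime, using three unitary renormalizations and a localization in the number of excitations. The lower bound in the thermodynamic limit was then proved in \cite{GHNS2} by completing squares. For positive temperature see \cite{CWZ2}, and for an upper bound in two dimensions see \cite{HSS}. The purpose of this paper is to give a short proof of the main theorem of \cite{CWZ}.

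Let $\Lambda=\mathbb R^3/\mathbb Z^3$, and label the spin states by $\sigma\in\{1,\dots,\mathbf q\}$. The Hamiltonian is
\begin{equation}\label{H}
H_N=\sum_{j=1}^N-\Delta_{x_j}+\sum_{1\le i<j\le N}v_a(x_i-x_j),\qquad v_a(x)=a^{-2}v(x/a),\qquad a=N^{-1}.
\end{equation}
Here $v\in L^1(\mathbb R^3)$ is non-negative, radial and supported in $\{|x|\le R\}$, and its scattering length is $\sca$. We fix the number $N_\sigma$ of particles of each spin, with $\sum_\sigma N_\sigma=N$, and assume that the Fermi balls are filled:
\[
N_\sigma=\#B_F^\sigma,\qquad B_F^\sigma=\{k\in2\pi\mathbb Z^3:\ |k|\le k_F^\sigma\}.
\]
We take $k_F^\sigma$ minimal, so that $(k_F^\sigma)^2\in4\pi^2\mathbb Z$. Let $\cH$ be the subspace of $\bigwedge^NL^2(\Lambda;\mathbb C^{\mathbf q})$ with these particle numbers, and let $E_{\{N_\sigma\},\mathbf q}$ be the ground state energy of the quadratic form $H_N$ on $\cH$.

\begin{theorem}\label{core}
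Under these assumptions, for every $\varepsilon>0$ and as $N\to\infty$,
\begin{equation}\label{main}
E_{\{N_\sigma\},\mathbf q}=\sum_\sigma\sum_{k\in B_F^\sigma}|k|^2+4\pi a\sca\sum_{\sigma\ne\nu}N_\sigma N_\nu+E^{(2)}+O(N^{\frac14+\varepsilon}),
\end{equation}
where
\begin{equation}\label{E2}
E^{(2)}=2(4\pi a\sca)^2\sum_{\sigma\ne\nu}\sum_{\substack{p\in B_F^\sigma\\ q\in B_F^\nu}}\sum_{k\ne0}
\Big(\frac1{2|k|^2}-\frac{\chi_{p-k\notin B_F^\sigma}\,\chi_{q+k\notin B_F^\nu}}{|p-k|^2+|q+k|^2-|p|^2-|q|^2}\Big).
\end{equation}
Moreover, $E^{(2)}=O(N^{\frac13+\varepsilon})$.
\end{theorem}

\begin{remark}
In \eqref{E2} the terms $k$ and $-k$ are added first. The series then converges absolutely (Lemma \ref{constant}), and its value is the one defined in \cite[Remark 1.2]{CWZ}.
\end{remark}

\begin{remark}
Theorem \ref{core} contains \cite[Theorem 1.1]{CWZ}, where the error is $O(N^{\frac13-\frac1{360}})$ and every $N_\sigma$ is of order $N$. Integrability of $v$ is used throughout that paper, and its Lemma 4.1 takes $v$ smooth. Our proof uses the size of the box, and we make no claim about the thermodynamic limit.
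\end{remark}

\subsection{Organization of the Paper}
Let $c_i$ annihilate a particle or a hole with kinetic energy $e_i$. Let $T$ create two particles and two holes, with the amplitude that first order perturbation theory assigns to the renormalized potential. Amplitudes of this type also appear in \cite{CWZ,GHNS1}. With $T_i=[c_i,T]$ and $|A|^2=A^*A$, we show that
\[
H_N=\text{constant}+\sum_ie_i\big(|c_i-T_i|^2+|T_i^*|^2\big)+\text{other non-negative terms}+\text{error}.
\]

The closest earlier work is \cite{GHNS2}, from which we take the idea of completing one square in the kinetic energy and another in the potential energy. That paper builds on \cite{FS,Brooks,CHN2}. The use of the positive anticommutator $\{T_i^*,T_i\}$ goes back to Erdahl's $T1$ condition \cite{Erdahl}. Hastings \cite{Hastings} used such sums of squares to reproduce second order perturbation theory, and cubic anticommutators are also used in \cite{CHN1}. The proof becomes short because of the following three choices.

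\emph{A larger reference ball.} The interaction contains a cubic term, with three momenta outside the Fermi ball. It requires a separate renormalization in \cite{CWZ}, and it is a main difficulty in \cite{GHNS2}. For the lower bound we define particles and holes relative to a slightly larger ball, and give no kinetic energy to the holes in the added shell. The cubic term is then absorbed in the square of the potential energy. The price is a constant per particle outside the larger ball, and each such particle has a large kinetic energy. A set of low momenta is treated in a related way for Bosons in \cite{Brooks,BBCO}.

\emph{A reserve of kinetic energy.} We keep a small fraction of the kinetic energy out of the squares, capping the energy of each mode at order $N^{2/3}$. Because of the cap, this changes only the second order energy, and only by a small fraction. The reserve controls the error terms, so nothing has to be known about the ground state.

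\emph{A non-unitary trial state.} Let $\Omega$ be the Fermi sea. The coupled cluster state $\ee^T\Omega$ of Coester and K\"ummel \cite{CK} is annihilated by every $c_i-T_i$, and it is close to $\Omega$ in norm. The same identity therefore gives the upper bound.

Sections \ref{fock} and \ref{coeff} introduce the operators and the coefficients. Section \ref{props} states two propositions, from which Theorem \ref{core} is deduced in Section \ref{proofmain}. They are proved in Sections \ref{squares} and \ref{trial}.

We assume from now on that $v$ is bounded. All constants, and the threshold for $N$ to be large, depend on $v$ only through $R$ and an upper bound for $\|v\|_1$. Appendix \ref{app} uses this to remove the assumption. We write $A\lesssim B$ for $A\le CB$, and
\[
A\lessapprox B\quad\text{if}\quad A\le C_\varepsilon N^\varepsilon B\ \text{ for every }\varepsilon>0.
\]
Identities and inequalities for energies are meant as quadratic forms on $\cH\cap H^1$, and $\langle A\rangle=\langle\psi,A\psi\rangle$ for a unit vector $\psi$ in this space.

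\section{Fock Space for Fermions}\label{fock}

\subsection{Modes and the Reference Ball}
A \emph{mode} is a pair $i=(k,\sigma)$ with $k\in2\pi\mathbb Z^3$. Let $B_F$ be the set of modes with $k\in B_F^\sigma$. Put
\[
\kappa=4\max_\sigma k_F^\sigma\asymp N^{\frac13},\qquad \mu_\sigma=(k_F^\sigma)^2+2\pi^2,
\]
and, for $i=(k,\sigma)$,
\[
\omega_i=\big||k|^2-\mu_\sigma\big|\ge2\pi^2,\qquad w_i=\min(\omega_i,\kappa^2),\qquad\theta_i=w_i/\omega_i^2 .
\]
Thus $\theta_i\asymp1/\omega_i$ for $|k|\le2\kappa$, and $\theta_i\asymp\kappa^2/|k|^4$ for $|k|>2\kappa$. The next lemma is the only arithmetic input.

\begin{lemma}\label{lattice}
We have $\sum_i\theta_i\lessapprox\kappa$. For $0\le E\le\kappa^2$ we have $\#\{i:\omega_i\le E\}\lessapprox E\kappa$.
\end{lemma}

\begin{proof}
An integer $n\ge1$ has $O(n^\varepsilon)$ representations as a sum of two squares \cite[\S18.7]{HW}. Summing over the third coordinate, each sphere $|k|^2=4\pi^2n\le4\kappa^2$ carries $\lessapprox\kappa$ lattice points. On this sphere $\omega_i=4\pi^2|n-n_\sigma-\frac12|$ with $n_\sigma\in\mathbb Z$. Hence the modes with $|k|\le2\kappa$ contribute $\lessapprox\kappa\ln\kappa$. The others contribute $\lesssim\kappa$. The second claim follows because $\omega_i\le E$ implies $E\theta_i\ge1$.
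\end{proof}

The construction has two parameters,
\[
0\le M\le N^{\frac16},\qquad0\le\delta\le\tfrac12,
\]
and all estimates are uniform in them. For the upper bound both will be zero. Define the shell and the reference ball by
\[
S=\{i\notin B_F:\ \omega_i\le M\},\qquad B=B_F\cup S .
\]
For large $N$ we have $\mu_\sigma+M\le\kappa^2/9$. So the modes in $B$ have momentum at most $\kappa/3$, and they satisfy $\theta_i=1/\omega_i=1/w_i$. By Lemma \ref{lattice},
\begin{equation}\label{shell}
\#S\lessapprox M\kappa\lesssim N^{\frac12},\qquad\#B\lesssim N .
\end{equation}
We write $L_\sigma$ for the number of modes of spin $\sigma$ in $B$.

\subsection{Creation and Annihilation Operators}
Let $a_i=a_{k,\sigma}$ annihilate the plane wave $\ee^{\ii kx}$ with spin $\sigma$. Set
\[
c_i=a_i\quad(i\notin B),\qquad c_i=a_i^*\quad(i\in B),\qquad n_i=c_i^*c_i,\qquad\cN=\sum_in_i .
\]
The $c_i$ satisfy the canonical anticommutation relations, so $\|\sum_i\alpha_ic_i\|=\|\alpha\|_2$.

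More generally, let $A=\sum_Y\alpha_Y\prod_{l\in Y}c_l^*$, where $Y$ runs over a family of distinct sets of $d$ modes. Then
\begin{equation}\label{CS}
\begin{aligned}
\|A^*\psi\|^2&\le\|\alpha\|_2^2\sum_Y\Big\langle\prod_{l\in Y}n_l\Big\rangle\le\|\alpha\|_2^2\langle\cN^d\rangle,\\
\|A\psi\|^2&\le\|\alpha\|_2^2\langle(\cN+d)^d\rangle .
\end{aligned}
\end{equation}
The first line is the Cauchy-Schwarz inequality. The second follows by taking adjoints, since $A$ raises $\cN$ by $d$. Both hold for any number of particles.

In position space we split the field $\check a_{x,\sigma}=\sum_k\ee^{\ii kx}a_{k,\sigma}$ as
\[
\check a_{x,\sigma}=b_{x,\sigma}+h_{x,\sigma},
\]
where $b_{x,\sigma}$ contains the modes in $B$ and $h_{x,\sigma}$ the others. The density of holes is
\[
\rho_{x,\sigma}=b_{x,\sigma}b_{x,\sigma}^*=L_\sigma-b_{x,\sigma}^*b_{x,\sigma}.
\]
It satisfies $0\le\rho_{x,\sigma}\le L_\sigma$ and $\int\rho_{x,\sigma}\,dx=\sum_{(p,\sigma)\in B}n_{p,\sigma}$.

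\subsection{Particle Number Operators}
We define
\[
\cN_{\out}=\sum_{i\notin B}n_i,\qquad\cW=\sum_{i\notin S}w_in_i,\qquad\cW_+=\cW+\#S .
\]
On $\cH$ we have
\begin{equation}\label{numbers}
M\cN_{\out}\le\cW,\qquad\cN\le\cW_+,\qquad\sum_iw_in_i\le N^{\frac16}\cW_+,\qquad\cN\lesssim N .
\end{equation}
The reserve of kinetic energy is $\delta\cW$. The energies that enter the squares are
\[
e_i=\omega_i-\delta w_i\quad(i\notin S),\qquad e_i=0\quad(i\in S).
\]
Let $E_F=\sum_{(k,\sigma)\in B_F}|k|^2$ and $\mathcal K_S=\sum_{i\in S}\omega_ia_i^*a_i\ge0$. Since every $N_\sigma$ is fixed,
\begin{equation}\label{kinetic}
\sum_j-\Delta_{x_j}-E_F=\sum_{i=(k,\sigma)}(|k|^2-\mu_\sigma)(a_i^*a_i-\chi_{i\in B_F})=\sum_ie_in_i+\delta\cW+\mathcal K_S .
\end{equation}

One estimate covers all error terms in position space. As in \cite{FGHP,CWZ}, its proof separates the modes near the Fermi surface.

\begin{lemma}\label{local}
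Let $\sigma\ne\nu$ and $U\in L^1(\Lambda)$. If $Z_x=h_{x,\sigma}^*b_{x,\sigma}$ or $Z_x=\rho_{x,\sigma}$, then
\[
\iint|U(x-y)|\,|\langle Z_x\rho_{y,\nu}\rangle|\,dxdy\lessapprox N^{\frac56}\|U\|_1\langle\cW_+\rangle .
\]
\end{lemma}

\begin{proof}
In both cases $Z_x=\phi_x^*\beta_x$, where $\beta_x\in\{b_{x,\sigma},b_{x,\sigma}^*\}$ has norm $\lesssim N^{1/2}$ and $\phi_x$ is a sum of terms $\ee^{\pm\ii kx}c_{k,\sigma}$. Write $\phi_x=\phi_x'+\phi_x''$, where $\phi_x'$ contains the modes with $\omega_i\le\kappa$. Then $\|\phi_x'\|\lessapprox\kappa$ by Lemma \ref{lattice}, and $\int\|\phi_x''\psi\|^2dx\le\langle\cW\rangle/\kappa$. The operator $\rho_{y,\nu}^{1/2}$ commutes with all operators of spin $\sigma$. Therefore
\[
|\langle Z_x\rho_{y,\nu}\rangle|\lessapprox\kappa N^{\frac12}\langle\rho_{y,\nu}\rangle+N\|\phi_x''\psi\|\langle\rho_{y,\nu}\rangle^{\frac12}.
\]
Integrate, and use the Cauchy-Schwarz inequality and $\int\rho_{y,\nu}\,dy\le\cN\le\cW_+$.
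\end{proof}

\section{Coefficients of the Correlation Operator}\label{coeff}

\subsection{Scattering Equation}
Let $f$ be the zero energy scattering solution of $v_a$ (see \cite[Appendix C]{LSSY}). It satisfies
\[
-2\Delta f+v_af=0\ \text{ in }\mathbb R^3,\qquad0\le f\le1,\qquad f(x)=1-a\sca/|x|\ \text{ for }|x|\ge aR .
\]
Put $g=v_af$, so that $1-f=g*(8\pi|x|)^{-1}$. The coefficients $\hat g_k=\int g(x)\ee^{-\ii kx}dx$ are real and even, and
\begin{equation}\label{ghat}
|\hat g_k|\le\hat g_0=8\pi a\sca\lesssim a,\qquad|\hat g_k-\hat g_0|\lesssim a^3|k|^2 .
\end{equation}
On the torus, let $\varphi(x)=\sum_k\varphi_k\ee^{\ii kx}$, with $\varphi_0=0$ and $\varphi_k=\hat g_k/(2|k|^2)$ otherwise. Near the origin, the periodic Green function $\sum_{k\ne0}|k|^{-2}\ee^{\ii kx}$ differs from $(4\pi|x|)^{-1}$ by a smooth function, because the difference has constant Laplacian. Hence
\begin{equation}\label{phi}
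1-f(x)=\varphi(x)+O(a)\qquad\text{for }|x|\le aR .
\end{equation}
Integrating against $g$ gives
\begin{equation}\label{gamma}
\gamma\coloneqq\int g(1-f)=\sum_{k\ne0}\frac{\hat g_k^2}{2|k|^2}+O(a^2),\qquad
2\|\nabla\varphi\|_2^2=\sum_{k\ne0}\frac{\hat g_k^2}{2|k|^2}\lesssim a .
\end{equation}

\subsection{Collisions and Their Amplitudes}
Let $\Pi$ be the set of unordered pairs of modes in $B$ with different spins. For such a pair $i=(p,\sigma)$, $j=(q,\nu)$, we call
\[
X=X(i,j,k)=\{(p,\sigma),\,(q,\nu),\,(p-k,\sigma),\,(q+k,\nu)\}
\]
a \emph{collision} if the last two modes are outside $B$. We then put
\[
C_X^*=a_{p-k,\sigma}^*a_{q+k,\nu}^*a_{q,\nu}a_{p,\sigma},\qquad D_X=\sum_{l\in X}e_l,\qquad t_X=-\frac{\hat g_k}{D_X}.
\]
These are unchanged under $(i,j,k)\mapsto(j,i,-k)$, so they depend only on the set $X$. The operator $C_X^*$ is a product of the four $c_l^*$ with $l\in X$. By conservation of spin and momentum,
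\begin{equation}\label{three}
\text{any three modes of a collision determine the fourth.}
\end{equation}
We also have
\begin{equation}\label{D}
D_X\ge\omega_l/2\qquad\text{for every }l\in X .
\end{equation}
For $l\notin S$ this follows from $e_l\ge\omega_l/2$. For $l\in S$ it follows from $\omega_l\le M<\omega_m$, where $m\in X\setminus B$.

Let $F_{ij}(k)=1/D_X$ if $X=X(i,j,k)$ is a collision, and $F_{ij}(k)=0$ otherwise.

\begin{lemma}\label{Flemma}
For $i=(p,\sigma)$ and $j=(q,\nu)$ as above,
\begin{gather}
\sum_{|k|\le\kappa}F_{ij}(k)\lessapprox\kappa,\label{Flow}\\
F_{ij}(k)=\frac1{2|k|^2}-\frac{k\cdot(q-p)}{2|k|^4}+O\Big(\frac{\kappa^2}{|k|^4}\Big)\qquad\text{for }|k|>\kappa,\label{Fhigh}\\
\sum_k|\varphi_k-\hat g_kF_{ij}(k)|\lessapprox a\kappa .\label{l1}
\end{gather}
\end{lemma}

\begin{proof}
For $|k|\le\kappa$, \eqref{D} gives $F_{ij}(k)\lesssim\theta_{p-k,\sigma}$, and \eqref{Flow} follows from Lemma \ref{lattice}.

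For $|k|>\kappa$ we have $|p-k|,|q+k|\ge\frac23|k|$. So $X$ is a collision, $D_X\ge|k|^2/6$, and $D_X=2|k|^2+2k\cdot(q-p)+O(\kappa^2)$. Expanding $1/D_X$ gives \eqref{Fhigh}.

By these two bounds, the sum in \eqref{l1} is $\lessapprox a\kappa+\kappa\sum_{|k|>\kappa}|\hat g_k||k|^{-3}$. In the last sum, the terms with $|k|\le N$ give $O(a\ln N)$. The others give $O(a)$, by the Cauchy-Schwarz inequality and \eqref{gamma}.
\end{proof}

\begin{lemma}\label{tlemma}
For every collision $X$,
\begin{equation}\label{tpoint}
\min(D_X,\kappa^2)\,t_X^2\lesssim a^2\theta_l\quad(l\in X),\qquad D_Xt_X^2\lesssim a^2\theta_i\quad(i\in X\cap B).
\end{equation}
Moreover, $\tau\coloneqq\sum_Xt_X^2\lessapprox N^{-\frac13}$, and
\begin{equation}\label{tsum}
\sum_{X\ni l}D_Xt_X^2\lessapprox N^{-\frac23}\quad(l\notin B),\qquad e_l\sum_{X\ni l}t_X^2\lessapprox N^{-\frac23}\quad(\text{all }l).
\end{equation}
\end{lemma}

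\begin{proof}
The functions $\min(D,\kappa^2)/D^2$ and $1/D$ are decreasing, so \eqref{tpoint} follows from \eqref{ghat} and \eqref{D}.

For the sums we use \eqref{three} and Lemma \ref{lattice}. Label a collision by its two modes $i,j\in B$ and one mode $m\notin B$. Since $\min(D_X,\kappa^2)\ge1/(2\theta_i)$, we have $t_X^2\lesssim a^2\theta_i\theta_m$. Summing over $i,j,m$ gives $\tau\lessapprox a^2\kappa^2N\asymp N^{-1/3}$.

For fixed $m$, sum $e_mt_X^2\le D_Xt_X^2\lesssim a^2\theta_i$ over $i,j$. For fixed $i$, sum $e_it_X^2\le\min(D_X,\kappa^2)t_X^2\lesssim a^2\theta_m$ over $j,m$. Both sums are $\lessapprox a^2\kappa N\asymp N^{-2/3}$.
\end{proof}

\section{Excitation Hamiltonian and Main Propositions}\label{props}

\subsection{The Sum of Squares}
Define the correlation operator and its commutators by
\[
T=\sum_Xt_XC_X^*,\qquad T_i=[c_i,T],\qquad T_{ij}=\{c_j,T_i\}.
\]
They are polynomials in the $c_l^*$, of degrees $4$, $3$ and $2$. Since $g$ is bounded and $B$ is finite, $\sum_XD_X^2t_X^2<\infty$. Together with \eqref{CS}, this gives the convergence of the series below. The three squares are
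\begin{gather*}
\cP_1=\sum_ie_i|c_i-T_i|^2,\qquad\cP_2=\sum_ie_i|T_i^*|^2,\\
\cP_3=\frac12\sum_{\sigma,\nu}\iint v_a(x-y)\,\big|\check a_{y,\nu}\check a_{x,\sigma}-\chi_{\sigma\ne\nu}f(x-y)\,b_{y,\nu}b_{x,\sigma}\big|^2dxdy .
\end{gather*}
The constants are
\[
E_1=E_F+\hat g_0\sum_{\sigma<\nu}N_\sigma N_\nu,\qquad
\Gamma=\sum_{\{i,j\}\in\Pi}\Gamma_{ij},\qquad
\Gamma_{ij}=\gamma-\sum_{X\ni i,j}D_Xt_X^2 .
\]
Note that $E_1$ is the sum of the first two terms in \eqref{main}.

\begin{proposition}\label{p1}
For $0\le M\le N^{1/6}$ and $0\le\delta\le\frac12$,
\begin{equation}\label{identity}
H_N=E_1+\Gamma+\delta\cW+\mathcal K_S+\cP_1+\cP_2+\cP_3+\mathcal E .
\end{equation}
There is a constant $C_0$ such that, for every $\varepsilon>0$,
\begin{equation}\label{error}
\pm\mathcal E\le C_0\,\cN_{\out}+C_\varepsilon N^\varepsilon\big(N^{-\frac16}\cW_++1\big).
\end{equation}
\end{proposition}

The proof is in Section \ref{squares}.

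\subsection{The Trial State}
When $M=0$, the Fermi sea $\Omega\in\cH$ is annihilated by every $c_i$. The operator $T$ preserves $\cH$ and raises $\cN$ by $4$, so $\ee^T\Omega$ is a finite sum.

\begin{proposition}\label{p2}
Let $M=\delta=0$. Then $\psi=\ee^T\Omega/\|\ee^T\Omega\|$ belongs to $\cH\cap H^1$, and in this state
\[
\langle\cP_1\rangle=0,\qquad\langle\cN\rangle+\langle\cP_2\rangle+\langle\cP_3\rangle\lessapprox N^{-\frac13}.
\]
\end{proposition}

The proof is in Section \ref{trial}.

\section{Proof of the Main Theorem}\label{proofmain}

\subsection{The Second Order Energy}

\begin{lemma}\label{constant}
The symmetrized series \eqref{E2} converges absolutely, and
\[
|\Gamma_{ij}|\lessapprox a^2\kappa,\qquad|E^{(2)}|\lessapprox\kappa,\qquad|\Gamma-E^{(2)}|\lessapprox1+\delta\kappa .
\]
\end{lemma}

\begin{proof}
For $k\ne0$ let
\[
s_{ij}(k)=\frac1{2|k|^2}-\frac{F_{ij}(k)+F_{ij}(-k)}2 .
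\]
By \eqref{Fhigh}, $|s_{ij}(k)|\lesssim\kappa^2/|k|^4$ for $|k|>\kappa$. With \eqref{Flow} we get
\[
\sum_{k\ne0}|s_{ij}(k)|\lessapprox\kappa,\qquad\sum_{k\ne0}\min(1,a^2|k|^2)\,|s_{ij}(k)|\lessapprox a\kappa^2\asymp N^{-\frac13}.
\]
By \eqref{ghat}, $|\hat g_k^2-\hat g_0^2|\lesssim a^2\min(1,a^2|k|^2)$. Hence \eqref{gamma} gives
\begin{equation}\label{Gammaij}
\Gamma_{ij}=\sum_{k\ne0}\hat g_k^2\,s_{ij}(k)+O(a^2)=\hat g_0^2\sum_{k\ne0}s_{ij}(k)+O(a^2),
\end{equation}
and the bound on $\Gamma_{ij}$ follows.

Mark the quantities for $M=\delta=0$ by a superscript $0$. The $\mu_\sigma$ cancel in $D_X^0$, which is therefore the denominator in \eqref{E2}. Thus $E^{(2)}=\hat g_0^2\sum_{\{i,j\}\in\Pi^0}\sum_{k\neq0}s_{ij}^0(k)$. This gives the absolute convergence and $|E^{(2)}|\lessapprox\kappa$. By \eqref{Gammaij}, it also gives $\Gamma^0=E^{(2)}+O(1)$.

It remains to compare $\Gamma$ with $\Gamma^0$. They differ in three ways.
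\begin{enumerate}
\item The pairs $\{i,j\}$ that meet $S$ occur only in $\Gamma$. By \eqref{shell} they contribute $\lessapprox\#S\cdot Na^2\kappa\lessapprox1$.
\item The collisions for $B_F$ that meet $S$ occur only in $\Gamma^0$. By \eqref{tsum} with $M=\delta=0$, they contribute $\lessapprox\#S\cdot N^{-2/3}\lessapprox1$.
\item The collisions that avoid $S$ occur in both, with different denominators. By \eqref{D}, $D_X^0-D_X=\delta\sum_{l\in X}w_l\lesssim\delta\min(D_X,\kappa^2)$. So \eqref{tpoint} gives
\[
0\le\frac{\hat g_k^2}{D_X}-\frac{\hat g_k^2}{D_X^0}\le t_X^2(D_X^0-D_X)\lesssim\delta a^2\theta_{p-k,\sigma}.
\]
The sum over $k$ and over the pairs is $\lessapprox\delta a^2\kappa N^2=\delta\kappa$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Proof of Theorem \ref{core}}
The bound on $E^{(2)}$ is part of Lemma \ref{constant}. We prove the two inequalities in \eqref{main}.

\begin{proof}[Upper bound]
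Take $M=\delta=0$. Then $S=\emptyset$, $\mathcal K_S=0$ and $\cW_+\le\kappa^2\cN$. In the state of Proposition \ref{p2}, \eqref{error} gives $|\langle\mathcal E\rangle|\lessapprox N^{1/6}$. By \eqref{identity} and Lemma \ref{constant},
\[
E_{\{N_\sigma\},\mathbf q}\le\langle H_N\rangle\le E_1+E^{(2)}+C_\varepsilon N^{\frac16+\varepsilon}.\qedhere
\]
\end{proof}

\begin{proof}[Lower bound]
Take $M=N^{1/12}$ and $\delta=(C_0+1)/M$, and let $\varepsilon<\frac1{12}$. By \eqref{numbers}, for large $N$,
\[
C_0\,\cN_{\out}+C_\varepsilon N^{\varepsilon-\frac16}\cW\le\delta\cW .
\]
Dropping the non-negative terms $\mathcal K_S,\cP_1,\cP_2,\cP_3$ from \eqref{identity}, we find
\[
H_N\ge E_1+\Gamma-C_\varepsilon N^\varepsilon\big(N^{-\frac16}\#S+1\big).
\]
Now $N^{-1/6}\#S\lessapprox N^{-1/6}M\kappa\asymp N^{1/4}$ by \eqref{shell}. Also $|\Gamma-E^{(2)}|\lessapprox1+\delta\kappa\asymp N^{1/4}$ by Lemma \ref{constant}. Since $\varepsilon$ is arbitrary, \eqref{main} follows.
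\end{proof}

\section{Completion of the Squares}\label{squares}

In this section we prove Proposition \ref{p1}.

\begin{lemma}\label{anti}
For every mode $i$,
\begin{equation}\label{wick}
T_i^*T_i+T_iT_i^*=\sum_{X\ni i}t_X^2\Big(1-\sum_{l\in X\setminus\{i\}}n_l\Big)+\sum_j|T_{ij}^*|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Write $T_i=\sum_{X\ni i}t_XA_X$, where $A_X=[c_i,C_X^*]$ is, up to sign, the product of the three $c_l^*$ with $l\in X\setminus\{i\}$. Put $A_{X,j}=\{c_j,A_X\}$. We compare $\{A_X^*,A_Y\}$ with $\sum_jA_{Y,j}A_{X,j}^*$.

If $X\cap Y=\{i\}$, both vanish. If $X\cap Y=\{i,j\}$, then $A_X=c_j^*A_{X,j}$ and $A_Y=c_j^*A_{Y,j}$. The quadratic factors involve disjoint modes, so both expressions equal $A_{Y,j}A_{X,j}^*$. By \eqref{three}, the only other case is $X=Y$. Then, with $l,m$ running over $X\setminus\{i\}$,
\[
\{A_X^*,A_X\}=\prod_l(1-n_l)+\prod_ln_l=1-\sum_ln_l+\sum_{\{l,m\}}n_ln_m ,
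\]
and the last sum, over the three pairs, equals $\sum_jA_{X,j}A_{X,j}^*$. Multiply by $t_Xt_Y$ and sum.
\end{proof}

\begin{lemma}\label{quartic}
The operator $\mathcal Q=\sum_{i,j}e_i|T_{ij}^*|^2$ satisfies $0\le\mathcal Q\lessapprox N^{-\frac16}\cW_+$.
\end{lemma}

\begin{proof}
For a collision containing the distinct modes $i,j$, we call the other two modes $l,m$. Then $T_{ij}^*=\sum_{X\ni i,j}\pm t_Xc_lc_m$. Say that coefficients $u_X^{ij}$ are \emph{small} if
\[
|u_X^{ij}|^2\lesssim a^2(\theta_i+\theta_j)(\theta_l+\theta_m)(w_l+w_m).
\]
By \eqref{three}, the pairs $\{l,m\}$ that complete a given pair $\{i,j\}$ are disjoint. Hence $\sum_{X\ni i,j}(\theta_l+\theta_m)\lessapprox\kappa$. We use this once in the Cauchy-Schwarz inequality, and once more with the two pairs exchanged. For small coefficients this gives
\begin{equation}\label{small}
\begin{aligned}
\sum_{i,j}\Big\|\sum_{X\ni i,j}u_X^{ij}c_lc_m\psi\Big\|^2
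&\lessapprox a^2\kappa\sum_{i,j}\sum_{X\ni i,j}(\theta_i+\theta_j)(w_l+w_m)\langle n_ln_m\rangle\\
&\lessapprox a^2\kappa^2\Big\langle\cN\sum_lw_ln_l\Big\rangle\lesssim N^{-\frac16}\langle\cW_+\rangle ,
\end{aligned}
\end{equation}
where the last step is \eqref{numbers}. Now let $i=(r,\sigma)$. There are three cases.

\smallskip
\noindent\textbf{Case I: $|r|\le2\kappa$.} Here $\omega_i\le4\kappa^2$. By \eqref{D},
\[
e_it_X^2\lesssim\frac{a^2}{\omega_i}\Big(\frac{\omega_i}{D_X}\Big)^2\lesssim a^2\theta_i\min\Big(1,\frac{\kappa^2}{\omega_l}\Big)^2=a^2\theta_i\theta_lw_l .
\]
So the coefficients $\sqrt{e_i}\,t_X$ are small.

\smallskip
\noindent\textbf{Case II: $|r|>2\kappa$ and $j\in B$.} One of $l,m$, say $l$, lies in $B$, so $\theta_lw_l=1$. By \eqref{tpoint}, $e_it_X^2\le D_Xt_X^2\lesssim a^2\theta_j$. Again the coefficients $\sqrt{e_i}\,t_X$ are small.

\smallskip
\noindent\textbf{Case III: $|r|>2\kappa$ and $j=(s,\nu)\notin B$.} Only $\nu\ne\sigma$ contributes. We have $e_i\le|r|^2$ and
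\[
T_{ij}^*=\sum_{p+q=r+s}t_X\,a_{p,\sigma}^*a_{q,\nu}^*,
\]
where $(p,\sigma)$ and $(q,\nu)$ run over $B$. The momentum transfer $k=p-r$ satisfies $|k|\ge\frac56|r|>\kappa$. Split the vector $rt_X$ as
\[
rt_X=k\varphi_k+u_X^{ij},\qquad u_X^{ij}=p\,t_X-k(t_X+\varphi_k).
\]
By \eqref{Fhigh}, $|u_X^{ij}|^2\lesssim a^2\kappa^2/|k|^4\lesssim a^2\theta_i$. Since $\theta_lw_l=1$, the components of $u_X^{ij}$ are small. In the contribution of $k\varphi_k$ we extend the sum to all $r,s\in2\pi\mathbb Z^3$. Parseval's identity gives
\[
\sum_{r,s}\Big\|\sum_{p+q=r+s}(p-r)\varphi_{p-r}\,a_{p,\sigma}^*a_{q,\nu}^*\psi\Big\|^2
=\iint|\nabla\varphi(x-y)|^2\langle\rho_{x,\sigma}\rho_{y,\nu}\rangle\,dxdy .
\]
By Lemma \ref{local} and \eqref{gamma}, this is $\lessapprox N^{-1/6}\langle\cW_+\rangle$. All other contributions are covered by \eqref{small}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
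Let $\mathcal V_2=-\sum_XD_Xt_X(C_X^*+C_X)$, and recall that $-D_Xt_X=\hat g_k$.

\smallskip
\noindent\textbf{The kinetic energy.} We have $c_i^*T_i=\sum_{X\ni i}t_XC_X^*$ and
\[
n_i=|c_i-T_i|^2+|T_i^*|^2+(c_i^*T_i+h.c.)-(T_i^*T_i+T_iT_i^*).
\]
Multiply by $e_i$, sum over $i$ and insert \eqref{wick}. The result is
\begin{equation}\label{kinsq}
\sum_ie_in_i=\cP_1+\cP_2-\mathcal V_2-\sum_Xt_X^2\Big(D_X-\sum_{l\in X}(D_X-e_l)n_l\Big)-\mathcal Q .
\end{equation}

\smallskip
\noindent\textbf{The potential energy.} The interaction is
\[
\mathcal V=\frac12\sum_{\sigma,\nu}\iint v_a(x-y)|\check a_{y,\nu}\check a_{x,\sigma}|^2dxdy .
\]
Its terms with $\sigma=\nu$ are the same as in $\cP_3$. For $\sigma\ne\nu$ we attach $\sigma$ to $x$ and $\nu$ to $y$, and omit the argument $x-y$ of $f$ and $g$. Expanding the square in $\cP_3$ gives
\[
\mathcal V-\cP_3=\frac12\sum_{\sigma\ne\nu}\iint g\,\big[(\check a_x^*\check a_y^*b_yb_x+h.c.)-f\,b_x^*b_x\,b_y^*b_y\big]\,dxdy ,
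\]
where
\[
\check a_x^*\check a_y^*b_yb_x=h_x^*h_y^*b_yb_x+h_x^*b_x\,b_y^*b_y+b_x^*b_x\,h_y^*b_y+b_x^*b_x\,b_y^*b_y .
\]
The first term and its adjoint give $\mathcal V_2$. In the others, insert $b_x^*b_x=L_\sigma-\rho_x$ and $b_y^*b_y=L_\nu-\rho_y$. Since $\int h_x^*b_x\,dx=0$ and $\int g(2-f)=\hat g_0+\gamma$, we obtain
\begin{equation}\label{potsq}
\mathcal V=\cP_3+\mathcal V_2+(\hat g_0+\gamma)\mathcal A+\mathcal R,
\end{equation}
with
\begin{gather*}
\mathcal A=\sum_{\{i,j\}\in\Pi}(1-n_i-n_j),\\
\mathcal R=\sum_{\sigma\ne\nu}\iint g\,\Big[\Big(1-\frac f2\Big)\rho_x-h_x^*b_x-b_x^*h_x\Big]\rho_y\,dxdy .
\end{gather*}

\smallskip
\noindent\textbf{Conclusion.} Add \eqref{kinetic}, \eqref{kinsq} and \eqref{potsq}. The operator $\mathcal V_2$ cancels. Each collision contains exactly one pair from $\Pi$, so we arrive at \eqref{identity} with
\begin{align*}
\mathcal E={}&\hat g_0\Big(\mathcal A-\sum_{\sigma<\nu}N_\sigma N_\nu\Big)+\mathcal R-\mathcal Q\\
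&-\sum_{\{i,j\}\in\Pi}\Gamma_{ij}(n_i+n_j)+\sum_{l\notin B}n_l\sum_{X\ni l}D_Xt_X^2-\sum_le_ln_l\sum_{X\ni l}t_X^2 .
\end{align*}
By Lemma \ref{constant} and \eqref{tsum}, the second line is $\lessapprox N^{-2/3}\cN\le N^{-2/3}\cW_+$ in absolute value. By Lemmas \ref{local} and \ref{quartic}, $\pm(\mathcal R-\mathcal Q)\lessapprox N^{-1/6}\cW_+$.

For the remaining term, let $m_\sigma=L_\sigma-N_\sigma\le\#S$, and let $\cN_{\out,\sigma}$ be the part of $\cN_{\out}$ with spin $\sigma$. On $\cH$, the number of holes of spin $\sigma$ in $B$ is $m_\sigma+\cN_{\out,\sigma}$. Therefore
\[
\mathcal A-\sum_{\sigma<\nu}N_\sigma N_\nu=-\sum_{\sigma<\nu}m_\sigma m_\nu-\sum_{\sigma\ne\nu}L_\nu\,\cN_{\out,\sigma}.
\]
By \eqref{shell}, $\hat g_0m_\sigma m_\nu\lessapprox1$ and $\hat g_0L_\nu\lesssim1$. This proves \eqref{error}.
\end{proof}

\section{Energy of the Trial State}\label{trial}

\begin{proof}[Proof of Proposition \ref{p2}]
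Let $\Psi_n=T^n\Omega/n!$, so that $\cN\Psi_n=4n\Psi_n$. Since $T_i$ commutes with $T$ and $c_i\Omega=0$, we have $c_i\Psi_n=T_i\Psi_{n-1}$. Summing over $n$ gives
\begin{equation}\label{annih}
c_i\psi=T_i\psi\qquad\text{for all }i.
\end{equation}
Hence $\langle\cP_1\rangle=0$. Also $\psi\in H^1$, because \eqref{CS} gives
\[
\sum_i\omega_i\|c_i\psi\|^2\le\sum_XD_Xt_X^2\,\langle(\cN+3)^3\rangle<\infty .
\]

\smallskip
\noindent\textbf{Analysis of $\cN$.} The pairs of modes that occur in $T_{ij}$ are disjoint. So the first inequality of \eqref{CS} gives $|T_{ij}^*|^2\le\cN\sum_{X\ni i,j}t_X^2$. By \eqref{wick}, $\sum_iT_i^*T_i\le\tau(4+12\cN)$. Therefore, for $n\ge1$,
\[
4n\|\Psi_n\|^2=\sum_i\|c_i\Psi_n\|^2=\sum_i\|T_i\Psi_{n-1}\|^2\le48n\tau\|\Psi_{n-1}\|^2 ,
\]
and $\|\Psi_n\|^2\le(12\tau)^n$. The $\Psi_n$ are orthogonal, so $\|\ee^T\Omega\|\ge1$. By Lemma \ref{tlemma},
\begin{equation}\label{moments}
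\langle\cN\rangle\le\langle\cN^6\rangle\le\sum_{n\ge1}(4n)^6(12\tau)^n\lessapprox N^{-\frac13}.
\end{equation}

\smallskip
\noindent\textbf{Analysis of $\cP_2$.} By \eqref{three}, a triple of modes occurs in at most one $T_i$. Hence \eqref{CS} and \eqref{tsum} give
\[
\langle\cP_2\rangle\le\sum_i\Big(e_i\sum_{X\ni i}t_X^2\Big)\sum_{X\ni i}\Big\langle\prod_{l\in X\setminus\{i\}}n_l\Big\rangle\lessapprox N^{-\frac23}\langle\cN^3\rangle\lessapprox N^{-1}.
\]

\smallskip
\noindent\textbf{Analysis of $\cP_3$.} Again attach $\sigma$ to $x$ and $\nu$ to $y$, now allowing $\sigma=\nu$. Since $\|v_a\|_1\lesssim N^{-1}$, it suffices to show that
\begin{equation}\label{goal}
\big\|\big(\check a_y\check a_x-\chi_{\sigma\ne\nu}f\,b_yb_x\big)\psi\big\|\lessapprox N^{\frac13}
\end{equation}
for almost all $x,y$ with $|x-y|\le aR$.

Let $\Theta_x=[h_x,T]=\sum_{i=(r,\sigma)\notin B}\ee^{\ii rx}T_i$. By \eqref{annih}, $h_x\psi=\Theta_x\psi$. Using this twice, we get
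\[
\check a_y\check a_x\psi=\big(b_yb_x+\{h_y,\Theta_x\}\big)\psi+\big(b_y\Theta_x-b_x\Theta_y+\Theta_y\Theta_x\big)\psi .
\]
By \eqref{three}, $\Theta_x$ is a cubic polynomial of the form in \eqref{CS}, with $\|\alpha\|_2^2\le\tau$. Also $\|b_x\|\le N^{1/2}$. So by \eqref{moments} the second vector on the right has norm $\lesssim N^{1/2}\tau^{1/2}+\tau\lessapprox N^{1/3}$.

If $\sigma=\nu$, then $\{h_y,\Theta_x\}=0$, because the two modes of a collision outside $B$ have different spins. Since $b_x^2=0$,
\[
\|b_yb_x\|=\|(b_y-b_x)b_x\|\lesssim|x-y|\,\kappa N\lesssim N^{\frac13}.
\]

If $\sigma\ne\nu$, then, with $i=(p,\sigma)$ and $j=(q,\nu)$ running over $B$,
\begin{multline*}
(1-f)b_yb_x+\{h_y,\Theta_x\}\\
=\sum_{p,q}\Big[1-f(x-y)-\sum_k\hat g_kF_{ij}(k)\,\ee^{-\ii k(x-y)}\Big]\ee^{\ii px+\ii qy}\,c_j^*c_i^* .
\end{multline*}
By \eqref{phi} and \eqref{l1}, each bracket is $\lessapprox a\kappa$ in absolute value. There are at most $N^2$ of them. By \eqref{CS} and \eqref{moments}, this operator maps $\psi$ to a vector of norm $\lessapprox Na\kappa\asymp N^{1/3}$. This proves \eqref{goal} in both cases.
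\end{proof}

\appendix

\section{Unbounded Potentials}\label{app}

Let $v\in L^1$ be as in Theorem \ref{core}, and put $v^{(n)}=\min(v,n)$. We have proved \eqref{main} for $v^{(n)}$, uniformly in $n$. It remains to check that, at fixed $N$, the ground state energy and the scattering length of $v^{(n)}$ converge to those of $v$.

Both are given by minimization problems. For the scattering length \cite[Appendix C]{LSSY},
\[
\frac{8\pi\sca}{1-\sca/(2R)}=\min\Big\{\int_{|x|<2R}\big(2|\nabla u|^2+v|u|^2\big):\ u\in H^1,\ u=1\text{ on }|x|=2R\Big\}.
\]
In either problem, the minima for $v^{(n)}$ increase to a limit $\ell$, which is at most the finite infimum for $v$. The minimizers are bounded in $H^1$. A subsequence therefore converges, weakly in $H^1$ and strongly in $L^2$, to an admissible function $u$. For each fixed $m$, lower semicontinuity and $v^{(m)}\le v^{(n)}$ for $n\ge m$ show that the energy of $u$ with potential $v^{(m)}$ is at most $\ell$. By monotone convergence, the same holds with potential $v$. Hence $\ell$ equals the infimum for $v$, and Theorem \ref{core} holds as stated.

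\end{document}
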